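# Prime $\mathbb Q$-Fano 3-folds of genus 4, 5 and 6

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hilbert series of the prime $\mathbb Q$-Fano 3-folds of genus 4, 5 and 6 that have an anticanonical divisor with isolated singularities. Arbitrary terminal singularities are allowed. Of the 7253 candidates of these genera in the Graded Ring Database, exactly 40 occur. The proof reduces existence and non-existence to the decompositions of a single divisor class on a $K3$ surface.

2020 *Mathematics subject classification*: 14J45, 14E30, 14J28.

## 1. Introduction

### 1.1. Background

The ground field is $\mathbb C$. A *$\mathbb Q$-Fano 3-fold* is a projective 3-fold $X$ with terminal singularities and ample $-K_X$. We call it *prime* if $-K_X$ generates the group of linear equivalence classes of $\mathbb Q$-Cartier Weil divisors. In particular, torsion is excluded. The Hilbert series of $X$ is equivalent to its *genus* $g=h^0(-K_X)-2$ together with its basket of singularities [Re].

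The Graded Ring Database [ABR, BKR] lists 39550 candidate series, and a basic problem is to decide which of them occur. Takagi treated Gorenstein index 2 in [Tak1]. For quotient singularities of arbitrary index, he proved in [Tak2] that a non-Gorenstein $X$ with a Du Val anticanonical divisor has $g\le 8$, and he classified the cases $g=7,8$. By Sano's deformation theorems [Sa1, Sa2], these results apply to the Hilbert series of every prime $X$ satisfying

> **(E)** some member of $|-K_X|$ has only isolated singularities.

For $g\le6$, many families with points of higher index have been constructed, for example in [BKeR, CD, Pe]. To our knowledge, the complete list was not known in any of these genera.

### 1.2. Main result

In a basket, $r$ stands for $\frac1r(1,1,r-1)$, $5'$ for $\frac15(1,2,3)$, and $7'$ for $\frac17(1,2,5)$.

**Theorem 1.1.** *Let $g\in\{4,5,6\}$. A prime $\mathbb Q$-Fano 3-fold of genus $g$ with basket $\mathcal B$ satisfying* (E) *exists if and only if $\mathcal B$ is in the following table.*

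| $g$ | $n$ points $\frac12(1,1,1)$ | Other baskets |
|---|---|---|
| 4 | $0\le n\le5$ | $\{3\}$, $\{2,3\}$, $\{2,2,3\}$, $\{3,3\}$, $\{2,3,3\}$, $\{4\}$, $\{2,4\}$, $\{3,4\}$, $\{4,4\}$, $\{5\}$, $\{2,5\}$, $\{5'\}$, $\{2,5'\}$, $\{3,5'\}$, $\{7'\}$ |
| 5 | $0\le n\le3$ | $\{3\}$, $\{2,3\}$, $\{2,2,3\}$, $\{4\}$, $\{2,4\}$, $\{5'\}$, $\{2,5'\}$ |
| 6 | $0\le n\le2$ | $\{3\}$, $\{2,3\}$, $\{3,3\}$, $\{4\}$, $\{5\}$ |

The database has $2912$, $2386$ and $1955$ series in these genera [BKR, Table 1]. Of these, $21$, $11$ and $8$ remain. The middle column is classical for $n=0$ and is due to Takagi [Tak1] for $n>0$, and we use it as known. We prove that the last column is correct and complete. Some of its smaller baskets had been realized before.

Together with [Tak2], this settles the existence problem under (E) for all $g\ge4$. The answer is not monotone in $g$: the basket $\{5\}$ occurs in genus 4 and 6, but not in genus 5. We do not remove the assumption (E), and we do not enumerate the deformation families having a given series.

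### 1.3. Prime $\mathbb Q$-Fano 3-fold and a curve on its $K3$ section

In [Tak3], Takagi studies the curve $C$ blown up at the end of the Sarkisov link of certain $X$ with one $\frac12(1,1,1)$-point. In genus 5 it has degree 9 in $\mathbb P^3$, and in genus 6 it has degree 9 in the quadric $Q^3$.

We attach such a curve to an arbitrary basket, as a divisor on the resolution of a $K3$ section. The basket prescribes its number of components, while the $K3$ lattice limits how it can split. Section 2 sets this up, and Sections 3–5 exclude all baskets outside the table. Section 6 reverses the process.

The passage to a Gorenstein model containing planes is the method of [Tak2], which builds on [Mu]. Making the $K3$ section general follows Beauville [Be]. Constructions by blowing up curves in $\mathbb P^3$ or $Q^3$ appear in [Tak1, PR, Du].

**Notation and Conventions.** A point $\frac1r(1,a,r-a)$ of the basket is called a *block* of type $(b,c)$, where $b+c=r$ and $ab\equiv1 \pmod r$. We may interchange $b$ and $c$. The block is *simple* if $\min(b,c)=1$, and a *half-point* if $r=2$. Thus $5'$ and $7'$ have types $(2,3)$ and $(3,4)$. The *trace* of a divisor is its restriction to the $K3$ surface under discussion.

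## 2. $K3$ section and birational model

### 2.1. General pair

**Proposition 2.1.** *Let $X$ be prime and satisfy* (E). *Keeping the genus and the basket, we may assume that $X$ has only cyclic quotient singularities, and that some quasi-smooth $S_0\in|-K_X|$ has class group $\mathbb ZA$, where $A=-K_X|_{S_0}$.*

*Proof.* By [Sa2, Thm. 1.3], $X$ and its divisor deform to a quasi-smooth pair. The group of $\mathbb Q$-Cartier classes is $H^2(\,\cdot\,,\mathbb Z)$ of the orbifold defined by the local index one covers (see [Ka, §5]). The Milnor fibres of these covers are 2-connected, so this group is unchanged and $X$ stays prime.

Regard $X$ and $S_0$ as smooth orbifolds. As $X\setminus S_0$ is a smooth affine 3-fold, $H^2(X,\mathbb Z)\to H^2(S_0,\mathbb Z)$ is injective with torsion-free cokernel. Hence $H^1(\Omega^1_X(\log S_0)(-S_0))=0$, and dually $H^2(T_X(-\log S_0))=0$. So the pair is unobstructed. By
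$$0\to\Omega_X^2\to T_X(-\log S_0)\to T_{S_0}\to0$$
and $h^2(\Omega^2_X)=1$, its deformations induce all equisingular deformations of $(S_0,A)$. A very general one has class group of rank one, in which $A$ is a generator. ∎

### 2.2. The lattice

From now on $g\in\{4,5,6\}$ and $\mathcal B\ne\emptyset$. Let $S\to S_0$ be the minimal resolution. Each block gives a chain $e_1,\dots,e_{r-1}$ of $(-2)$-curves. The lattice $N=\operatorname{Pic}S$ has a basis consisting of these curves and a class $H$, with
$$H^2=2g-2,\qquad H\cdot e_b=1,\qquad H\cdot e_j=0\quad(j\neq b),$$
$$A=H+\sum\alpha_je_j,\qquad \alpha_j=\min\{jc,(r-j)b\}/r .$$
Here $H$ is the pull-back of $\mathcal O_{S_0}(A)$ modulo torsion. We call $e_b$ the *line* of the block.

The *weight* of a class is its coefficient of $H$. A class $F$ of weight zero is written as the list of its *entries* $(F_1,\dots,F_{r-1})$, with one bracket for each block. Put $F_0=F_r=0$, and call the numbers $F_{j+1}-F_j$ its *steps*. We write:

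- $|F|$ for the sum of the entries;
- $\tau(F)$ for half the sum of the absolute values of the steps;
- $\|F\|^2=-F^2$ for the sum of the squares of the steps.

**Lemma 2.2.**

1. *Every curve other than the $e_j$ has positive weight, and has positive degree on each class $B$ of weight one with $B^2\ge2$.*
2. *Let $B$ have positive weight, $B^2\ge-2$ and all $B\cdot e_j\ge0$. If $B\cdot\Gamma<0$ for a curve $\Gamma$, then $B=\Gamma$ or $\Gamma$ has smaller weight than $B$.*
3. *If $B$ in* (2) *has weight one, then the general member of $|B|$ is smooth and irreducible. If $B^2\ge4$, then $|B|$ is free and birational. The image lies on a smooth quadric if $B^2=6$, and is cut out by quadrics if $B^2\ge8$.*
4. *If $\Gamma$ is a curve of weight one, then $H-\Gamma$ is non-negative and concave on each side of $e_b$. If it vanishes at $e_j$ with $j\neq b$, then it vanishes on that whole side and at $e_b$.*

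*Proof.* (1) The first claim is clear. By the Hodge index theorem, it suffices for the second to consider a $(-2)$-curve $aA-F$. If its $B$-degree is not positive, the Cauchy–Schwarz inequality for $F$ and $A-B$ gives $a^2(A^2)^2\le(a^2A^2+2)(A^2-B^2)$. This is false.

(2) The class $B$ is effective, so $\Gamma$ is a $(-2)$-curve of at most the same weight. If $B=\Gamma+F$ with $F\neq0$ of weight zero, then $\Gamma\cdot F\le1$. This gives $B\cdot F<0$, although $F$ is effective.

(3) By (2), $B$ is nef or a $(-2)$-curve. By (1), it is not a sum of two moving classes. This excludes the exceptional cases in Saint-Donat's theorems [SD], as well as quadrics of rank at most 4.

(4) The inequalities $\Gamma\cdot e_j\ge0$ say that the entries of $H-\Gamma$ are concave, except that the second difference at $e_b$ may be 1. A negative minimum would lie at $e_b$ and have second difference at least 2. The last claim follows from concavity. ∎

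### 2.3. The weak Fano model

At a singular point, take orbifold coordinates $x,y,z$ with $S_0=\{x=0\}$. The economic resolution [Re] is the toric resolution extracting the $r-1$ divisors of discrepancy less than 1. On it, $S$ is anticanonical, and these divisors have traces $e_j$. Its Picard group therefore restricts isomorphically to $N$, and $-K|_S=H+\sum\lfloor\alpha_j\rfloor e_j$.

Blow up each $e_j$ successively $\lfloor\alpha_j\rfloor$ times. We obtain a smooth $Y$ with $-K_Y|_S=H$, and we also write $H$ for $-K_Y$. The system $|H|$ is free and defines a crepant birational morphism $Y\to W\subset\mathbb P^{g+1}$. We replace $S$ by a very general member of $|H|$, which still has Picard lattice $N$.

For each $e_j$ there is one exceptional divisor $D_j$ over $X$ with trace $e_j$. The other exceptional divisors are disjoint from $S$, and we call them *kernel divisors*. Their number is
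$$\kappa=\sum\lfloor\alpha_j\rfloor=\sum_{\text{blocks}}\tfrac12(b-1)(c-1),\qquad\text{and}\qquad \rho(Y)=\operatorname{rank}N+\kappa .$$

Locally, $\mathcal O(-K_X)$ is generated by $x,y^b,z^c$. So $D_b$ maps onto a plane of $W$ with these homogeneous coordinates. The $D_j$ with $j<b$ map onto one coordinate line, along which $W$ has $A_{b-1}$ singularities. Those with $j>b$ map onto another. A kernel divisor has a complete image avoiding $x=0$. Hence:

> **(W)** All kernel divisors of a block map to the point $w=(1:0:0)$ at which its two singular lines meet.

### 2.4. Projection to $\mathbb P^3$ or $Q^3$

Choose a *first block*. Indices refer to it unless we say otherwise. Put $\mathbf 1=e_1+\dots+e_{r-1}$.

- For $g=5,6$, let $f=\mathbf 1$, and let $\varphi$ be the projection of $W$ from the plane of the block.
- For $g=4$, assume $b>c$. Let $f=e_1+\dots+e_{b-1}$, and let $\varphi$ be the projection from the line $L$ which is the image of $D_1$.

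On $S$, the map $\varphi$ is given by the free system $|M|$, where $M=H-f$. We have $M^2=4,4,6$ for $g=4,5,6$. On the first block, $M\cdot e_j$ is the number of occurrences of $j$ in the list $(1,b-1)$ if $g=4$, and in $(1,b,r-1)$ otherwise. On the other blocks, $M$ has the same degrees as $H$.

Call $e_j$ *visible* if $M\cdot e_j>0$. The other $e_j$ form chains which resolve the $A_n$ points of $\bar S=\varphi(S)$. For $g=4,6$, the class $\Gamma_0=M-\mathbf 1$ is a $(-2)$-curve by Lemma 2.2.

**Proposition 2.3.** *Exclude $\mathcal B=\{3\}$ for $g=4$, and $\mathcal B=\{2\},\{3\}$ for $g=6$. Then $\varphi$ is birational onto $T=\mathbb P^3$ if $g=4,5$, and onto a smooth quadric $T=Q^3$ if $g=6$.*

*Proof.* The image $T$ is rationally connected and contains the $K3$ surface $\bar S$, so it is a 3-fold. For $g=5,6$, $W$ is cut out by quadrics. The fibres of the projection from a plane in $W$ are then linear, so $\varphi$ is birational.

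Let $g=4$. Then $W$ is a cubic section of a quadric of rank at least 5, and $W$ is singular along $L$. A general plane through $L$ cuts the quadric in $L$ and a second line. The cubic vanishes doubly where the two lines meet, and so $\varphi$ is birational, except in the following situation. The quadric is a cone over $Q^3$ with vertex on $L$, and the cubic is $x^2l+xq+h$, with forms $l\ne0$, $q$, $h$ on $Q^3$.

In this situation, $l=0$ is the tangent hyperplane at the point of $Q^3$ under $L$. Thus $W$ has $A_1$ singularities along $L$, and $b=2$. Every plane of $W$ passes through the vertex, hence lies in $l=0$, and hence contains $L$. So $\mathcal B=\{3\}$.

Let $g=6$, and suppose that $T$ is not the quadric $q_S$ containing $\bar S$. Let $M_Y$ be the moving system on $Y$ defining $\varphi$. Then $q_S$ pulls back to $S+G$. The divisor $G$ has trace $\Gamma_0$ and is the only member of $|2M_Y-H|$. So the $q_S$ span an 8-dimensional space of quadrics.

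The sum of $G$ and the fixed part $H-M_Y$ is given by a linear form $y$, and this space contains all quadrics divisible by $y$. On $y=0$ it therefore cuts the net of the twisted cubic $\gamma=\varphi(\Gamma_0)$. Its base locus is thus $\gamma$. It follows that $T$ is a cubic and $\bar S=T\cap q_S$.

The plane of a second block would map either to a line in the base locus, or to a plane on which the $q_S$ have a fixed line. So there is only one block. As $\Gamma_0$ meets no contracted curve, $\bar S$ and $T$ are smooth along $\gamma$. By Bertini's theorem, a singular point of $\bar S$ lies on a curve in $\operatorname{Sing}T$. This curve meets $q_S$ in at least two singular points of the same type. But the singular points of $\bar S$ have the distinct types $A_{b-2}$ and $A_{c-2}$. Hence $b,c\le2$. ∎

### 2.5. The fixed curve

The surfaces $\bar S$ form a subsystem of $|-K_T|$. Its trace on $S$ is $|H|+C$, where
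$$C\sim dM-f,\qquad d=3\ \ (g=4,5),\qquad d=2\ \ (g=6).$$
Write $C=D+m$, where $m$ has weight zero and $D=C_1+\dots+C_k$ is a sum of curves of positive weight, possibly repeated. Put
$$C_i=a_iM-F^{(i)}\quad(a_1\le\dots\le a_k),\qquad \Phi=\sum F^{(i)}=f+m .$$
Then $\sum a_i=d$. Each $aM-F$ among the $C_i$ satisfies
$$aM\cdot e_j+2F_j-F_{j-1}-F_{j+1}\ge0,\tag{2.1}$$
$$\gamma_a(F):=aM\cdot F+\tfrac12\|F\|^2\le\tfrac12a^2M^2+1.\tag{2.2}$$
We call $\gamma_a$ the *cost*. It is additive over the blocks. For $g=4,5$, the bounds in (2.2) are $3,9,19$. For $g=6$ and $a=1$, the bound is $4$.

**Proposition 2.4.**

1. *Let $u_1,\dots,u_n$ be the entries of $m$ on the chain over an $A_n$ point of $\bar S$. One of the following holds.*
   - *The point* moves *along a component $R$ of $C$ of multiplicity $n+1$. Then $u=(n,\dots,1)$ up to reversal. No other component passes through the point, and no other point moves along $R$.*
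   - *The point is* fixed*. Then $u_1,u_n\ge2$, $\max u_j\ge n+1$ and $\sum u_j\ge n(n+3)/2$. If $n\ge2$, then $u_1+u_n\ge5$. If $n\ge3$, then either $u_2\ge4$ or $u=(2,3,\dots,n+1)$ or $u=(4,3,2)$, and symmetrically.*

   *A point whose chain contains the line of a block is fixed.*
2. *$M$ and the components of $C$ span $N\otimes\mathbb Q$.*
3. *If $\nu$ is the number of visible curves, then*
$$|m|+k=\nu+\kappa+\sum_{A_n\text{ points}}\tfrac12n(n+3).\tag{2.3}$$

*Proof.* As long as all members of the system share a singular point, blow it up. The system stays anticanonical, and $C$ loses twice the reduced chain over the point.

When this process stops, the base ideal is locally of the form $(x,h(y,z))$, since its restriction to a general member is invertible. Its blow-up has the $cA$ singularities $xt=h$. A $\mathbb Q$-factorial terminalization $Y'$ has one exceptional divisor for each base curve, counted with multiplicity, and no others. Both $Y$ and $Y'$ are terminal and crepant over $W$, so they are isomorphic in codimension one. Since $\operatorname{Pic}Y\to N$ is onto, this gives (2).

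The remaining singular points of a general member lie at general points of base curves, where the ideal is $(x,y^{n+1})$. This is the moving case. There is at most one such point on each curve, as the trace of $D_j$ is irreducible. Both $C$ and $H$ have degree zero on its chain.

At a fixed point with $n\ge2$, the first exceptional plane contains the two end curves of the chain. They cannot both move in this plane, because they sweep out different divisors $D_j$. So one of them is a base curve. The remaining $A_{n-2}$ point is fixed or moves along an end curve. Now (1) follows by induction.

Finally, counting the exceptional divisors gives $\rho(Y')=1+|m|+k-\sum n(n+1)/2$. Comparing with $\rho(Y)=1+\nu+\sum n+\kappa$ gives (3). ∎

A visible curve is *free* if it is not a component of $C$. By (2), we have:

> **(S)** No non-zero linear form in the entries at the free curves vanishes on all the $F^{(i)}$.

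By a *free line* we mean a free line of a block other than the first.

**Lemma 2.5.**

1. *The number of free curves is at most the number of distinct $C_i$. The inequality is strict if the first block has no free curve, or if $g\ne5$ and $\Gamma_0\subset D$. If all blocks are simple, then equality holds, a point moves along each multiple $C_i$, and $\sum u_j=n(n+3)/2$ at each fixed point.*
2. *If there is a free line, then it is unique, $(a_1,a_2)=(1,2)$, and its block is simple. The entry of $F^{(1)}$ at this line is positive. The block contributes at least 2 to $\gamma_1(F^{(1)})$, and at least 4 unless it is a half-point. For $g=4$ it is a half-point.*
3. *If a point moves along some $C_i$, then it is a node between two free curves of the first block, and $D=2C'+C''$ with $C'\neq C''$.*

*Proof.* (1) Modulo the components of $m$, the space $N\otimes\mathbb Q$ has a basis consisting of $M$ and the free curves. It is spanned by $M$ and the $C_i$. In the two special cases, $D$ or $D-\Gamma_0$ is a non-zero multiple of $M$ in this quotient. The last claim is (2.3) with $\kappa=0$.

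(2) The entries of the $F^{(i)}$ at the line have sum zero. They are not all zero by (S), and they are non-negative in weight one by Lemma 2.2(4). So $(a_1,a_2)=(1,2)$, and uniqueness follows from (1). The singular points on the line are fixed. Two of them would give the line negative degree on $D$, so the block is simple.

Suppose that it has index $r\ge3$ and contributes at most 3. On this block, $F^{(1)}$ then starts with 1, has entries at most 2, and ends with at most 1. By (2.1), $F^{(2)}$ starts with $-1$ and rises by at most 1 at each step. Thus $\max u_j\le n$, a contradiction.

For $g=4$, a contribution of at least 4 forces $F^{(1)}=-f$ on the first block. Then $\gamma_2(F^{(2)})\ge8+4-1>9$.

(3) Here all $a_i=1$, and the visible curves adjacent to the chain are free. Apply (2) and (1). ∎

Put
$$\sigma=\tau(\Phi)+M\cdot m,\qquad\varepsilon=\|\Phi\|^2+6M\cdot m .$$
Both are additive over the blocks. There are two cases.

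> **(I)** All $a_i=1$. Summing (2.2) gives $\sigma\le7,6,5$ for $g=4,5,6$. In case of equality, all steps of the $F^{(i)}$ are $0$ or $\pm1$, and none cancel in the sum.
>
> **(II)** Some $a_i>1$. Then $D$ is reduced, $k\le2$ and $D^2\ge-2k$. So $\varepsilon\le24+2k$ for $g=4$, and $\varepsilon\le18+2k$ for $g=5$.

Since $t^2\ge3|t|-2$ for every integer $t$, each block satisfies
$$\varepsilon\ge6\sigma-2r.\tag{2.4}$$
If $\Phi$ has entries $h,h'$ on the two sides of an entry $v$, then $\tau(\Phi)\ge h+h'-v$. Our lower bounds for $\sigma$ all follow from this and Proposition 2.4(1). In particular, a block other than the first, whose line is not free, has
$$\sigma\ge r,\qquad\varepsilon\ge4r.\tag{2.5}$$
A block of index at least 3 with a free line has $\varepsilon\ge8$.

Finally, let $G$ be supported on the first block, satisfy (2.1) with $a=1$, and have $\gamma_1(G)=3$, where $g=4,5$. Then $\langle G\rangle:=M-G$ is a $(-2)$-curve, which we call a *test curve*. It has non-negative degree on every effective divisor not containing it. If there is a free line, then no test curve is a component of $D$.

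## 3. $\mathbb Q$-Fano 3-fold of genus 4

Let $\mu$ be the sum of the multiplicities in $C$ of the lines of the other blocks. If $\Gamma_0\not\subset D$, then $D\cdot\Gamma_0\ge0$ reads
$$2m_1+m_{b-1}+m_{r-1}+\mu\le3.\tag{3.1}$$

### 3.1. Simple blocks

Let all blocks be simple. Take a first block of maximal index $r\ge3$, with type $(r-1,1)$. By Lemma 2.5(1), we have $m_{r-1}=2$ and $\Gamma_0\not\subset D$. So $2m_1+m_{r-2}+\mu\le1$.

For $r=3$, this leaves at most one half-point with a free line and at most one further block. All these baskets are in the table. For $r\ge4$, a free line forces $m_{r-2}=1$, so there are at most two blocks. This settles $r=4$.

Let $r\ge5$ and $n=r-4$, and write
$$\Phi=(1,1+u_1,\dots,1+u_n,1+m_{r-2},2)$$
on the first block. The divisor $D$ is reduced. Indeed, otherwise $r=5$, and by (S) the class $M-C''$ would have distinct odd entries at $e_1$ and $e_3$. These would be $1$ and $-1$, contrary to Lemma 2.2(4). So $k\le2$, and the $A_n$ point is fixed.

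For $r\ge6$, we use the test curves
$$\Gamma_1=\langle0,1,2,\dots,2,1,1\rangle,\qquad\Gamma_2=\langle1,2,\dots,2,1,0,0\rangle .$$
For $r=6$, we also use the elliptic pencil $E=M-(0,1,1,1,1)$.

**Case $m_{r-2}=1$.** The basket is $\{r\}$ or $\{2,r\}$. We are in case (II), and $D$ contains no test curve. Suppose $r\ge6$. The two test curves give $u_2+u_n\le5$ and $u_1+u_{n-1}\le6$. Hence $r=6$ and $u=(3,2)$. Then $D\sim2E+\Gamma_2$ with $E\cdot\Gamma_2=1$. So $D$ consists of $\Gamma_2$ and two fibres, contrary to (II).

**Case $m_{r-2}=0$.** Now $k=2$ and there is no free line. Condition (2.1) for $D$ at $e_{r-2}$ gives $u_n=2$ and $C_i\cdot e_{r-2}=0$. By (S), the entries of $F^{(1)}$ at $e_1$ and $e_{r-2}$ differ. With (2.1) and (2.2), this leaves three possibilities on the first block.

- $F^{(1)}=(0,1,2,\dots,2,1,1)$. Then $F^{(2)}=(1,u_1,u_2-1,\dots,u_n-1,0,1)$. Its concavity gives $\max u_j\le n$, which is impossible.
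- $F^{(1)}=(1,\dots,1,0,0)$. Then $F^{(2)}=(0,u_1,\dots,u_n,1,2)$, and (2.1) at $e_1$ gives $u_1=2$. So $r=5$. The two costs are 2 and 7, which leaves no room for another line. Thus $\mathcal B=\{5\}$.
- $F^{(1)}=(1,2,\dots,2,1,0,0)$. Then $F^{(2)}=(0,u_1-1,\dots,u_{n-1}-1,2,1,2)$. Condition (2.1) gives $u_1\le3$, and for $n\ge3$ the curve $\Gamma_1$ gives $u_2\le3$. Hence $r=6$ and $u=(3,2)$. Again there is no room for another line. Now $C_2\sim2E+e_4$ with $E\cdot e_4=1$, and this class has no irreducible member.

### 3.2. Non-simple blocks

Take a non-simple first block of maximal index. It has $\sigma\ge3$ if $b=3$. If $b\ge4$, it has $\sigma\ge r-1$, except that only $\sigma\ge5$ is guaranteed when the node of a block of type $(4,3)$ moves along $D$. By (I), (II) and (2.4), we get $r\le8$. If $r\ge7$, then by (2.5) any other block has a free line, apart from that exceptional case.

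**Type $(3,2)$.** If there is a free line, then $e_1$ or $e_2$ lies in $C$. Inequality (3.1) gives $\mu=0$, so $\mathcal B=\{2,5'\}$. Otherwise, suppose that the other indices have sum at least 4.

In case (I), equality holds and $e_1,e_2$ are free. Every $F^{(i)}$ then has equal entries at these curves, contrary to (S).

In case (II), the first block has $\varepsilon\le12$. So $\Phi$ is $(1,1,3,2)$ or $(1,1,2,3)$ there, and $k=2$. The other blocks have $\varepsilon\le18$ in total, so $\Phi$ is $(1)(1)$, $(1,3,2)$ or $(1,2,3)$ on them. Then (2.3) gives $\kappa=0$, a contradiction.

Thus $\mathcal B$ is $\{5'\}$, $\{2,5'\}$ or $\{3,5'\}$.

In the remaining cases, $|\Phi|$ is taken over the first block.

**Type $(4,3)$.** Suppose that there is another block. It is a half-point whose line has multiplicity at most 1, and (2.3) gives $|\Phi|+k\ge19$.

If the line is free, then $\Gamma_0$ and $\langle0,1,1,2,2,1\rangle$ give $2\Phi_1+\Phi_3+\Phi_6\le6$ and $\Phi_2+\Phi_4+\Phi_5\le9$. So $|\Phi|\le14$.

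Otherwise the node moves along $D$, and equality holds in (I). Then $\Phi=(1,2,1,t_1,t_2,t_3)$ with all $t_j\le4$, and $t_1\le3$ by (2.1). So $|\Phi|\le15$. Both cases are impossible, and hence $\mathcal B=\{7'\}$.

**Type $(5,3)$.** Here $|\Phi|+k\ge24$. Use $\Gamma_0$, $\Gamma_1=\langle0,1,2,1,1,1,1\rangle$ and $\Gamma_2=\langle0,1,1,1,2,2,1\rangle$. If $aM-F$ is effective and contains none of them, then its degree on $\Gamma_0+\frac12\Gamma_1+\Gamma_2$ gives
$$|F|+F_1+\tfrac12F_7\le\tfrac{13}2a .$$
So $D$ contains a test curve, and there is no other block. If $k=2$, then $|\Phi|\le8+13$, which is too small. Thus $k=3$ and $|\Phi|=21$.

A curve of weight one with $F_1=1$ is $\Gamma_0$ or has $|F|\le4$. One with an entry at least 2 among $F_5,F_6,F_7$ is $\Gamma_2$ or has $|F|\le5$. Both kinds must occur, so $D$ contains $\Gamma_0$ and $\Gamma_2$. The third component has $|F|=6$, so $F=(0,1,1,1,1,1,1)$. Then $(m_2,m_3)=(2,2)$, contrary to Proposition 2.4(1).

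**Type $(5,2)$.** Here $|\Phi|+k\ge18$. The test curves $\Gamma_0$, $\langle0,1,2,1,1,1\rangle$, $\langle0,1,1,1,2,1\rangle$ and $\langle1,2,1,0,0,0\rangle$ give
$$2F_1+F_4+F_6\le2a,\quad 2F_3+F_6\le3a,\quad F_2+2F_5\le3a,\quad F_1+2F_2\le3a .$$
For $D$, these would give $|\Phi|\le14$. So $D$ contains a test curve, and there is no other block.

If $k=2$, then $F=F^{(2)}$ has $|F|\ge10$, while the inequalities give $|F|\le10-F_1$. Equality, together with (2.1) at $e_1$, forces $C_1=\Gamma_0$ and $F_2=F_3=2$. Again $(m_2,m_3)=(2,2)$, which is impossible.

So $k=3$ and $|\Phi|=15$. Each $F^{(i)}$ has entries at most 1 at the visible curves, so both $A_2$ points are fixed. Suppose $m_4=0$. Then (2.1) at $e_4$ gives $m_3=m_5=2$ and $C_i\cdot e_4=0$, so $\Gamma_0\not\subset D$. Inequality (3.1) now forces $\Phi=(1,5,3,1,2,3)$. This has $\sigma=7$ and a step equal to 4, contrary to (I).

Hence $m_4=1$, $m_1=0$ and $m_2+m_3=m_5+m_6=5$. The divisor $D$ is reduced. Otherwise some $F^{(i)}$ would be congruent to $\Phi$ modulo 2, so it would have $F_1=1$ and $F_4=0$. Then (2.1) gives $F_5=F_6=0$, although $m_5+m_6$ is odd.

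By the proof of Proposition 2.4, no kernel divisor is now exceptional over $\mathbb P^3$. Both kernel divisors lie over $L$, as does $D_1$. The fixed part of the system of hyperplanes through $L$ becomes a cubic surface in $\mathbb P^3$ with trace $D+\Phi$. So these three divisors are planes, with total traces $C_i+F^{(i)}$.

We have $F^{(i)}_2+F^{(i)}_3\le3$ and $\Phi_2+\Phi_3=7$, so all three planes pass through the point under $e_2\cup e_3$. The exceptional plane over this point is $D_2$ or $D_3$, and $|H|$ maps it to $L$ by a pencil of lines. The two kernel planes cut it in distinct contracted lines. These map to distinct points, contrary to (W).

## 4. $\mathbb Q$-Fano 3-fold of genus 5

We orient the first block so that $b\le c$. For $r\ge3$, put $\Gamma=\langle1,\dots,1,0\rangle$.

### 4.1. Simple blocks

Let all blocks be simple. Suppose first that there is a half-point, and take it as the first block. Its line has $M$-degree 3, so every component of weight one has entry at most 0 there. Hence we are in case (II).

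If $k=1$, then by (2.5) the other indices have sum at most 4.

If $k=2$, there is a free line. By (2.2), the entries of $F^{(1)},F^{(2)}$ on the first block are $0,1$. The free line belongs to a half-point, where the entries are $1,-1$. The costs so far are 2 and 6. So there is at most one more block, on which both $F^{(i)}$ have entries at most 1. Its index is then at most 3. All these baskets are in the table.

Now suppose that there is no half-point. A free line would force $F^{(1)}$ to have cost at most $-1$ on the first block. Then $F^{(1)}_1=-1$ and $\gamma_2(F^{(2)})\ge8+3-1$, which is impossible. So there is no free line, and we are in case (II) unless $r=4$. Choose the first block with $r\ne4$ if possible. We must show that $\mathcal B=\{3\}$ or $\{4\}$.

**All indices are 4.** Suppose that there is a second block. In case (II), $\varepsilon\ge10+16$, which is too large. In case (I), equality holds, and $\Phi=(1,2,1)$ on the first block. The double component then has $F=0$ on this block, although it passes through the node.

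**Case $r=3$.** Suppose that there is a second block. If $k=1$, then $\varepsilon\ge12+12$, so $k=2$. By (S), (2.1) and (2.2), the $F^{(i)}$ are $(1,0)$ and $(0,1)$ on the first block, in some order. The other lines lie in $F^{(2)}$. If $F^{(2)}$ starts with $(1,0)$, then $C_2\cdot\Gamma<0$. Otherwise (2.2) forces $F^{(2)}=(0,1)(1,2)$. Then $C_2$ has degree $-1$ on the $(-2)$-curve $M-(0,1)(0,1)$.

**Case $r\ge5$.** The first block has $\varepsilon\ge14$, so it is the only one. Its $A_n$ point, where $n=r-3$, is fixed, since otherwise $\varepsilon>22$. Let $u$ be its multiplicities. The test curves $\Gamma$, $\langle0,1,2,\dots,2,1\rangle$ and $\langle0,2,\dots,2,1,0\rangle$ give
$$3F_1+F_{r-2}\le2a,\qquad F_1+F_3+F_{r-2}+F_{r-1}\le3a,\qquad 2F_2+F_{r-3}\le4a .$$

- If $k=1$, the first inequality gives $m_1=0$ and $u_n=2$. So $m_{r-1}\ge1$ and $u_1\ge3$, whence $\varepsilon\ge22>20$.
- If $C_1=\Gamma$, then $F^{(2)}=(0,u_1,\dots,u_n,1)$. The second inequality gives $u_n=2$. Then $u_1,u_{n-1}\ge3$, and the third inequality fails.
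- If $k=2$ and $C_1\ne\Gamma$, the first inequality and (S) show that $F^{(1)}$ has end entries $0,1$. Its entries are at most 2, with $F^{(1)}_2\le1$. The last two entries of $F^{(2)}$ are at most $1,0$. Concavity gives $\max u_j\le n$, which is impossible.

### 4.2. Non-simple blocks

Take a non-simple first block of maximal index. It has $\sigma\ge c$ if $b=2$, and $\sigma\ge r-1$ if $b\ge3$. This remains true when a node moves along $D$, because the third visible curve then lies in $C$. By (I), (II) and (2.4), we get $r\le7$.

**Type $(2,3)$.** In case (II), a visible curve of the first block lies in $C$, so this block has $\varepsilon\ge14$. If there is a free line, then two such curves lie in $C$, and $\varepsilon\ge20$. So the rest of the basket is at most a half-point.

In case (I), the other indices have sum at most 3. A block of index 3 would force $\Phi=(1,1,3,1)(1,2)$, and then (2.3) gives $\kappa=0$. Hence $\mathcal B=\{5'\}$ or $\{2,5'\}$.

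For $r=7$, the first block has $\sigma\ge5$ and $\varepsilon\ge16$. So any other block is a half-point with a free line.

**Type $(3,4)$.** By (2.3), $|\Phi|+k\ge19$. The divisor $\Gamma+\langle0,1,1,1,1,1\rangle+\frac12\langle0,1,1,2,1,0\rangle$ gives
$$|F|+F_1+\tfrac12F_2+F_3+F_6\le\tfrac{11}2a .$$
So $D$ contains a test curve, and there is no other block. Every component of weight one has $|F|\le5$, and one of weight two has $|F|\le11$. Thus $|\Phi|+k\le18$, a contradiction.

**Type $(2,5)$.** Here $|\Phi|+k\ge20$. Put $\Gamma_1=\langle0,1,2,2,1,0\rangle$ and $\Gamma_2=\langle0,0,1,2,2,1\rangle$. The divisor $\Gamma+\Gamma_1+\frac12\langle0,1,1,1,1,1\rangle$ gives
$$|F|+F_1+2F_2\le6a .$$
Again $D$ contains a test curve, and there is no other block. A curve of weight one has $|F|\le6$, with equality only for $\Gamma_1$ and $\Gamma_2$. If $k=2$, then $|\Phi|\le\max(5+12,\,6+11)$, which is too small.

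So $k=3$ and $|\Phi|=17$. The component with $F_1=1$ is $\Gamma$. The curve $\Gamma_2$ occurs because $\Phi_6\ge1$, and $\Gamma_1$ occurs by (S). Thus $m=(0,1,3,4,3,0)$.

The first exceptional plane over the $A_3$ point is now a kernel divisor, and so is the plane spanned by $\Gamma_1$. They meet transversally along $e_3$, which is blown up once to give $D_3$. So they cut two distinct sections of the ruling of $D_3$. These map to distinct points of $W$, since $H$ has degree one on the ruling. This contradicts (W).

## 5. $\mathbb Q$-Fano 3-fold of genus 6

By Proposition 2.3, we may assume that $T=Q^3$. Take $b\le c$. If $\Gamma_0\not\subset D$, then
$$2m_1+m_b+2m_{r-1}+\mu\le1,\tag{5.1}$$
with $\mu$ as in Section 3. There is no free line, by Lemma 2.5(2).

### 5.1. Simple blocks

Let all blocks be simple, and take a first block of maximal index $r\ge3$. Then $\Gamma_0\not\subset D$. By (5.1), both ends of the first block are free, $k=2$, and there is at most one other block. Let $r'$ be its index, or $0$ if there is none.

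By (S) and (2.2), the $F^{(i)}$ have end entries $1,0$ and $0,1$. The sum of their costs is at least $3+(r-1)+r'$. So $r+r'\le6$, and in case of equality all steps are $0$ or $\pm1$. For $\{2,4\}$, this gives $m_2\le1$. For $\{6\}$, it gives $m_2,m_4\le2$. Both contradict Proposition 2.4(1). The remaining baskets are in the table.

### 5.2. Non-simple blocks

Take a non-simple first block. At least one of its three visible curves lies in $C$. If $k=1$, then two of them do, contrary to (5.1). So we are in case (I). The first block has $\sigma\ge c+1$ if $b=2$, and $\sigma\ge r-1$ if $b\ge3$. Hence $\mathcal B=\{5'\}$.

Now (2.3) gives $|\Phi|=8$. A curve of weight one has $|F|\le4$, with equality only for $F=\mathbf 1$ and $F=(0,1,2,1)$. Both must occur, so $m=(0,1,2,1)$.

The hyperplane section of $Q^3$ through $\Gamma_0$ is $D_1$. The one through the other component is the cone at the node of $\bar S$, and it is the kernel divisor. These two surfaces meet transversally along $e_2$, which is blown up once to give $D_2$. A general fibre of $D_2\to e_2$ therefore maps to a line of $W$ that passes through $w$ and meets the image of $D_1$ in a different point. This is impossible, because that image is a line through $w$.

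This proves the "only if" part of Theorem 1.1.

## 6. Existence

Fix $g$ and a basket from the last column of the table. By [Mo], there is a $K3$ surface $S$ with Picard lattice $N$. After reflections, $A$ is nef and the $e_j$ are curves. Lemma 2.2 then applies.

### 6.1. Contraction to a $\mathbb Q$-Fano 3-fold

Suppose that $S$ is an anticanonical divisor of a smooth projective rational 3-fold $Y$, with $-K_Y|_S=H$. Suppose also that $\operatorname{Pic}Y\to N$ is onto, with kernel of rank $\kappa$. Then $|H|$ is free on $Y$, and we take $S$ very general in it.

As $S$ varies, $e_j$ moves. It cannot cover $Y$, because $H\cdot e_j\le1$. So it sweeps out a prime divisor $D_j$. The monodromy on $N$ is trivial, so $D_j$ has trace $e_j$.

By [RS], the kernel of the restriction is freely generated by the prime divisors contracted to points by $|H|$. We again call them kernel divisors. Together with the $D_j$, they are the only prime divisors of weight zero, and they are linearly independent. Their sum is therefore rigid.

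Run the minimal model program for this sum on the weak Fano 3-fold $Y$ [BCHM]. It contracts exactly these divisors, and gives a $\mathbb Q$-factorial $X$ with $\operatorname{Cl}X=\mathbb ZK_X$. Let $S_X$ be the image of $S$. The pair $(X,S_X)$ is crepant birational to $(Y,S)$. Thus $X$ is a canonical Fano 3-fold, and $S_X$ is a Du Val $K3$ surface with minimal resolution $S$.

Let $\delta_E\ge0$ be the discrepancy over $X$ of a contracted divisor $E$, and put $\delta_j=\delta_{D_j}$. The class $H+\sum\delta_EE$ is movable on $Y$. So $-K_X$ pulls back on $S$ to the nef class
$$A'=H+\sum\delta_je_j .$$
It follows that $\delta_j\le\alpha_j$ and that $X$ has genus $g$. Also, $S\to S_X$ contracts only curves $e_j$.

**Lemma 6.1.**

1. *If $e_j$ is not contracted on $S_X$, then $\delta_j$ is a positive integer.*
2. *If all $e_j$ are contracted, then $X$ is a prime $\mathbb Q$-Fano 3-fold with the given genus and basket, and it satisfies* (E).

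*Proof.* (1) $X$ is smooth at the generic point of $e_j$, and $\delta_j$ is the multiplicity of $e_j$ in the fixed part of $|-K_X|$ on $S_X$. If it were zero, then $e_j$ would sweep out a divisor on $X$, and $D_j$ would not be contracted.

(2) Consider a singular point of $S_X$ at which $A'$ generates the local class group. In the index one cover of $X$, the preimage of $S_X$ is a smooth Cartier divisor. So the cover is smooth, and $X$ has the corresponding terminal quotient singularity. Similarly, $X$ is smooth where $S_X$ is.

If all $e_j$ are contracted, then $A'=A$, and this applies at every point of $S_X$. By §2.3, there are $\kappa$ kernel divisors centred on $S_X$. So every contracted divisor has positive discrepancy, and $X$ is terminal. ∎

For a simple block, all $\alpha_j<1$, so its chain is contracted. For the other blocks we use a count. Call a kernel divisor *attached* if its centre on $X$ meets $S_X$.

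**Lemma 6.2.** *Suppose that $\mathcal B$ has one non-simple block, and that its chain is not entirely contracted.*

1. *For type $(2,3)$, we have $\delta=(\frac12,1,\frac23,\frac13)$, and the kernel divisor is not attached.*
2. *For type $(3,4)$, either $\delta_3=1$ and no kernel divisor is attached, or $\lfloor2\delta\rfloor=(1,2,3,2,1,0)$ and at most two are attached.*

*Proof.* Lemma 6.1(1) and $\delta_j\le\alpha_j$ give the stated $\delta$ in (1). In (2), they leave
$$(\tfrac13,\tfrac23,1,\tfrac34,\tfrac12,\tfrac14),\qquad(\tfrac12,1,\tfrac85,\tfrac65,\tfrac45,\tfrac25),\qquad(\tfrac12,1,\tfrac32,1,\tfrac23,\tfrac13).$$
Except in the last case, $X$ has only terminal quotient singularities along $S_X$. Take the economic resolution and blow up the fixed curves, as in §2.3. This gives $\sum(\lceil\delta_j\rceil-1)$ attached kernel divisors, which is $0$, $0$ and $2$ respectively.

In the last case, the same argument applies away from the image $P$ of $e_1\cup e_2\cup e_3$, and gives none. At $P$, the index one cover of $S_X$ is a node. So
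$$X=\{xy=u^2+h(z^2)\}\subset\tfrac12(1,1,1,0),\qquad S_X=\{z=0\},$$
where $h$ may be zero.

The blow-up with weights $\frac12(1,1,1,2)$ has at most two exceptional divisors. Along the transform of $S_X$, it has just one singular point, of type $\frac12(1,1,1)$. Elsewhere it has $cA$ points, which carry at most one crepant divisor. Resolve the half-point and blow up the fixed curves $e_3$ and $e_4$. The system is then free. So at most five divisors other than $D_4$ have centres containing $P$, and three of these are $D_1,D_2,D_3$. ∎

Let $\xi$ be the equation of $S_X$, and let $\zeta\in H^0(-nK_X)$ be general. A kernel divisor which is not attached has as its centre a point outside $S_X$. After subtracting a constant, we may then assume that the function $\zeta/\xi^n$ vanishes on it.

In case (1), and in the second alternative of (2), the class $\lfloor2A'\rfloor$ is nef and free on $S$. Its sections lift to $X$. So $\zeta/\xi^2$ has a pole of order exactly $\lfloor2\delta_j\rfloor$ along $D_j$.

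### 6.2. The decompositions

Map $S$ to $T$ by $|M|$. The table below gives decompositions $dM-f=\sum C_i+m$, by listing the $F^{(i)}$.

The first bracket is the first block. For $g=4$ it has $b>c$, except that $7'$ is taken with type $(3,4)$ and $f=e_1+e_2$. All other blocks have $b\le c$. For the component $B=aM-F$ of weight $a\ge2$, we list $B^2$ and the minimum $\theta$ of $\|F-aG\|^2$ over all $G$ of weight zero.

| $g$ | $\mathcal B$ | Weight one | $a$ and $F$ | $B^2$ | $\theta$ |
|---|---|---|---|---|---|
| 4 | $3$ | | $3$: $(1,2)$ | 18 | 6 |
| | $2,3$ | | $3$: $(1,2)(1)$ | 10 | 8 |
| | $3,3$ | | $3$: $(1,2)(1,2)$ | 6 | 12 |
| | $2,2,3$ | $(0,1)(1)(0)$ | $2$: $(1,1)(-1)(1)$ | 2 | 6 |
| | $2,3,3$ | $(0,1)(1)(0,0)$ | $2$: $(1,1)(-1)(1,2)$ | $-2$ | 6* |
| | $4$ | $(0,1,1)$ | $2$: $(1,0,1)$ | 8 | 4 |
| | $2,4$ | $(0,1,1)(0)$ | $2$: $(1,0,1)(1)$ | 2 | 6 |
| | $3,4$ | $(0,1,1)(0,1)$ | $2$: $(1,0,1)(1,1)$ | 2 | 6 |
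| | $4,4$ | $(0,1,1)(0,1,1)$ | $2$: $(1,0,1)(1,2,1)$ | 0 | 8 |
| | $5$ | | $3$: $(1,3,2,2)$ | 8 | 4* |
| | $2,5$ | $(0,0,0,1)(1)$ | $2$: $(1,3,2,1)(-1)$ | $-2$ | 6* |
| | $5'$ | $(1,0,0,0)$, $(0,1,2,1)$, $(0,0,1,1)$ | | | |
| | $2,5'$ | $(1,0,0,0)(0)$, $(0,1,2,1)(0)$, $(0,0,1,1)(1)$ | | | |
| | $3,5'$ | $(1,0,0,0)(0,1)$, $(0,1,2,1)(0,0)$, $(0,0,1,1)(1,1)$ | | | |
| | $7'$ | $(0,1,2,2,2,1)$ | $2$: $(1,1,3,3,2,1)$ | 0 | 4* |
| 5 | $3$ | $(1,0)$ | $2$: $(0,1)$ | 10 | 2 |
| | $2,3$ | | $3$: $(1)(1,2)$ | 4 | 8* |
| | $2,2,3$ | $(0)(1)(0,1)$ | $2$: $(1)(-1)(1,1)$ | $-2$ | 6* |
| | $4$ | $(1,1,0)$ | $2$: $(0,2,1)$ | 6 | 2 |
| | $2,4$ | $(1,1,0)(0)$ twice, $(-1,0,1)(1)$ | | | |
| | $5'$ | $(1,1,1,0)$, $(0,1,1,1)$, $(0,0,1,0)$ | | | |
| | $2,5'$ | $(1,1,1,0)(0)$, $(0,1,1,1)(0)$, $(0,0,1,0)(1)$ | | | |
| 6 | $3$ | $(1,0)$, $(0,1)$ | | | |
| | $2,3$ | $(1,0)(0)$, $(0,1)(1)$ | | | |
| | $3,3$ | $(1,0)(0,1)$, $(0,1)(1,1)$ | | | |
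| | $4$ | $(1,1,0)$, $(0,2,1)$ | | | |
| | $5$ | $(1,2,1,0)$, $(0,2,2,1)$ | | | |

**Lemma 6.3.** *Every class in the table has a smooth irreducible member.*

*Proof.* All of them satisfy (2.1) and (2.2). So Lemma 2.2 settles weight one.

Let $a\ge2$, and suppose that $B\cdot\Gamma<0$ for a curve $\Gamma\ne B$. If $\Gamma$ had weight 2, then $a=3$ and $(2B-3\Gamma)^2\ge4B^2-6>0$, which is impossible in weight zero. So $\Gamma=M-G$ with $\gamma_1(G)=3$. Then $\|F-aG\|^2$ is at most $4-B^2$ if $a=2$, and at most $12-B^2$ if $a=3$.

This can happen only in the starred rows, with $G$ attaining the minimum $\theta$. The steps of $G$ are then integers nearest to those of $F/a$. In the order of the table, the possible values of $\gamma_1(G)$ are
$$\{1,2,4,5\},\quad\{2\},\quad\{1,2,4,5\},\quad\{1,4\},\quad\{0,1,2\},\quad\{0,2,4,6\}.$$
The value 3 never occurs, so $B$ is nef or a $(-2)$-curve.

A nef class is free unless it is $nE+\Gamma$, with $E$ elliptic, $n\ge2$ and $E\cdot\Gamma=1$ [SD]. Here this would require $(a,B^2)=(3,2)$, or else $B^2=2a-2$ and $\theta\le2$. Neither occurs. The classes with $B^2=0$ are primitive. ∎

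Take general members $C_i$. Blow up the singular points of $\bar S$ in $T$ until the surface is smooth. Each blow-up removes twice a reduced chain from $m$. Then blow up the remaining components of $m$ and the $C_i$ one at a time, with multiplicity. For $\{2,4\}$ in genus 5, begin instead by blowing up the repeated conic $C_1$. This resolves the node and removes $C_1+e_2$.

The result is a smooth $Y$ with $-K_Y|_S=H$. In every row, $M$ and the traces of the exceptional divisors generate $N$, and the number of blow-ups is $\operatorname{rank}N-1+\kappa$. So §6.1 applies, and we are done when all blocks are simple.

In the remaining rows, we suppose that some $e_j$ is not contracted and derive a contradiction. We use the same letter for a surface and its equation.

### 6.3. The point $\frac15(1,2,3)$

In these rows, the plane $\Lambda$ spanned by $C_3$ is the kernel divisor. By Lemma 6.2, we may assume that $\zeta/\xi^2$ vanishes on $\Lambda$.

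**Genus 4.** The planes of $C_1$ and $C_2$ are $D_1$ and $D_2$. The pole orders along $D_1,\dots,D_4$ are $(0,1,2,1)$. So $\zeta/\xi^2=P/(\bar S^2D_2)$, where $P$ has degree 9 and is not divisible by $D_2$. The function is regular along the divisor over $C_2$, so $P$ is triple along the plane cubic $C_2$. Hence $P$ cuts exactly $3C_2$ on $D_2$. It cannot then be divisible by $\Lambda$.

**Genus 5.** The planes of the conics $C_1$ and $C_2$ are $D_1$ and $D_4$. The pole orders are $(1,2,1,0)$. So $\zeta/\xi^2=P/(\bar S^2D_1)$ with $\deg P=9$. The surface $P$ is triple along $C_1$, double along $C_2$ and $C_3$, and contains the line $e_2$. It therefore cuts $3C_1+e_2+q$ on $D_1$, for a conic $q$.

Let $p\in e_2$ be the node of $\bar S$, and let $y=C_3\cap e_1$. The point $y$ is not on $C_1\cup e_2$. Indeed, $C_3\cdot e_2=0$ on $S$, and either $C_3\cdot C_1=0$ or $C_3$ moves freely. Hence $q$ is singular at $y$.

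The conic $q$ also contains the length two scheme $C_2\cap e_2$, which avoids $p$ and $C_1$. If $\Lambda$ divides $P$, one component of $q$ is the line through $p$ and $y$. The other component contains that scheme, so it is $e_2$. But it must pass through $y$, a contradiction.

### 6.4. The point $\frac17(1,2,5)$

Here $m=(0,1,5,5,4,2)$, and $\bar S$ has one singular point $p$, of type $A_4$. After two point blow-ups, we blow up $e_3$ three times, and $e_4,e_2,C_1,C_2$ once each.

Let $K',K'',D_3$ be the successive divisors over $e_3$. The kernel divisors are $K'$, $K''$ and the plane $\Lambda$ of $C_1$. The quadric $Q$ through $C_2$ is $D_1$.

A general fibre of $D_3\to e_3$ has degree 1 on $H$ and $K''$, degree $-1$ on $D_3$, and degree 0 on the other contracted divisors. So if $\zeta/\xi^n$ has a pole of order at least $n$ along $D_3$, it cannot vanish on $K''$. As $\delta_3\ge1$, the divisor $K''$ is attached. We are thus in the second alternative of Lemma 6.2(2), and $\Lambda$ or $K'$ is not attached.

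A general line of $\Lambda$ through $p$ has degree 0 on $H$, degree $-2$ on $\Lambda$ and degree 1 on $K'$. It meets no other contracted divisor. So if $\zeta/\xi^2$ vanishes on $K'$, it also vanishes on $\Lambda$. In either case we may assume that it vanishes on $\Lambda$.

The quadric $Q$ cuts $e_1+e_2+C_2$ on $\bar S$. Its tangent plane at $p$ is $\Lambda$, and $C_2$ has a triple point at $p$. So there are coordinates $s,t,v,x$, with $p=(0:0:0:1)$, $\Lambda=\{s=0\}$ and $e_2=\{s=t=0\}$, in which
$$\bar S=\{Qq=tG\},\qquad Q=xs-t\,l(t,v),\qquad q=xv+q'(s,t,v).$$
Here $G(s,t,v)$ is a cubic without a $t^3$ term. We have $C_2=\{Q=G=0\}$ and $C_1=\{s=G+lq=0\}$.

A very general equation of this shape has the same configuration of curves, and it has Picard lattice $N$ by specialization. So we may choose the coefficients very general from the start. Then $Q$ is smooth, and $C_1$ meets $e_2$ in a point $y\neq p$ with $G(y)\ne0$.

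Now $\zeta/\xi^2=P/(\bar S^2Q)$, where $P$ has degree 10 and is not divisible by $Q$. It is triple along $C_2$, double along $C_1$, and divisible by $s$. Hence $P|_Q$ is a constant multiple of $G^3s$. This defines a curve on $Q$ which is smooth at $y$, although $P$ is singular at $y$.

This contradiction completes the proof of Theorem 1.1. ∎
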